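\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\begin{document}

\title{Curvature singularities in the collision of regular
gravitational plane waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every head-on collision of two smooth gravitational plane
waves in vacuum produces a scalar curvature singularity. The
polarizations are arbitrary, and no genericity condition is imposed.
More generally, we allow piecewise smooth profiles with impulsive
components. We find that the singularity can be absent only if both
waves have an impulse on their fronts and both focus without
astigmatism. In every other case the Kretschmann scalar is unbounded on
open parts of the focusing surface, and these parts accumulate at the
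focal plane of an incoming wave.

We also show that the exceptional case occurs, and that with smooth
sandwich waves the singularity can be confined to arbitrarily small
neighbourhoods of the two focal planes. Finally, we determine which of
the solitonic horizons of Nagy, Gleiser and Dagotto arise from regular
waves, and we prove, for arbitrary polarization, that singularity-free
collisions are unstable under small smooth changes of one wave profile.
\end{abstract}

\section{Introduction}

Two gravitational plane waves that meet head-on focus each other, and
it is an old problem to decide for which waves this focusing makes the
curvature diverge. It does so in the solutions of Khan and Penrose
\cite{kp}, Szekeres \cite{sz}, and Nutku and Halil \cite{nh}. The
general theorem of Tipler \cite{ti}, however, leaves room for a second
outcome, a Killing Cauchy horizon. Such horizons were found by
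Chandrasekhar and Xanthopoulos \cite{cx} and by Ferrari and Ib\'a\~nez
\cite{fi}, and Feinstein and Ib\'a\~nez \cite{fe} obtained an
infinite-dimensional class. Nagy, Gleiser and Dagotto \cite{ngd}
constructed a family of diagonal solitonic collision spacetimes and
found the relation between its parameters that separates the two
outcomes. In these works the interaction region is chosen first, and
the incoming waves are read off afterwards.

Starting instead from the incoming waves, Yurtsever \cite{y1} showed
that generic data with parallel polarizations give a curvature
singularity, and he argued that the same holds for arbitrary
polarization \cite{y2}. For the Gowdy cosmologies, which obey the same
local equations, generic curvature blow-up was proved by Ringstr\"om
\cite{r1,r2}. All these statements leave an exceptional set of data.

The regularity of the incoming waves was discussed by Hayward \cite{ha}
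and by Griffiths \cite{gr}, whose paper is the closest to ours.
Griffiths pointed out that in many exact solutions the curvature of an
incoming wave already diverges at its own focal plane, before any
collision. In a three-parameter diagonal family he found that only the
solution of \cite{fi} has a horizon and is free of this defect. He also
proved that, for parallel polarizations, horizons are unstable under
bounded perturbations of the waves, and he left the case of general
polarization open.

In this paper we consider all pairs of waves whose curvature is
piecewise smooth, with impulses allowed. We prove that {\em a curvature
singularity always forms, unless both waves have impulsive fronts and
both are anastigmatic}. For smooth waves, and for shock waves, the
exceptional set is therefore empty.

The proof studies the corner where the focusing surface meets a wave
front. We use the linear system of the inverse scattering method
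\cite{bz,ne}, which has been applied to the initial value problem for
colliding waves in \cite{he,ag,lm}. We also use the known relation
between this system and the values of the Ernst potential on an axis
\cite{bm}, light cone estimates of the kind introduced by Moncrief
\cite{mo}, and two results of \cite{r1} that are stated below. The new
step is a growth estimate in the spectral parameter. It determines the
geometry of a horizon near the corner without any assumption on the
rate at which the second wave is switched on.

In Section 2 we describe the waves and the field equations. In Section
3 we show that an interval of the focusing surface with no open
singular part has the regularity of a horizon. In Section 4 we find
when such an interval can reach a focal plane, and we obtain the main
theorem. In Section 5 we construct solutions with horizons which show
that the theorem is sharp, and we apply it to the solitonic family and
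to the stability problem.

\section{The collision spacetime}

A vacuum plane wave is specified by its profile $R(u)$, the symmetric
trace-free $2\times2$ matrix of tidal curvature in a parallel frame,
given as a function of an affine parameter $u\in\mathbb R$. We take the
front at $u=0$, so that $0$ is the smallest point of the support of
$R$. We call the wave {\em regular} if $R$ is the sum of a piecewise
smooth function and of $\delta$-terms. By this we mean that the jumps
and $\delta$-terms form a locally finite set, and that between them $R$
is $C^\infty$ up to the end points. The front is {\em impulsive} if
there is a $\delta$-term at $u=0$.

Let $J''=RJ$, with $J=I$ for $u\le0$. Then $J^TJ'$ is symmetric, and the
Rosen form of the wave is $-2\,du\,dv+(J^TJ)_{ab}\,dx^adx^b$. We regard
positive symmetric unimodular matrices $G$ as points of the hyperbolic
plane, with metric $|dG|^2=\frac12\operatorname{tr}(dG\,G^{-1})^2$. With
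$r^2=\det J$ and $G=J^TJ/r^2$, the condition $\operatorname{tr}R=0$ reads
\begin{equation}
r''=-\tfrac14|G'|^2\,r,\qquad r(0)=1,\qquad r'(0)=0. \label{ray}
\end{equation}
Hence $r$ is concave, $r'<0$ for $u>0$, and $r$ has a first zero $u_*$,
the {\em focal plane}. The wave is {\em astigmatic} if $J(u_*)$ has rank
one, and {\em anastigmatic} if $J(u_*)=0$.

For two regular waves $J_1(u)$, $J_2(v)$ we define
$$
\xi=\det J_1(u),\qquad \eta=1-\det J_2(v),\qquad t=\xi-\eta,\qquad
z=\xi+\eta .
$$
The interaction region is the triangle $0\le\eta<\xi\le1$, with metric
$$
ds^2=-2\Omega\,du\,dv+X(dx+Q\,dy)^2+t^2X^{-1}dy^2 .
$$
It agrees with the first wave on $\eta=0$ and with the second on
$\xi=1$. The solution of this characteristic problem exists and is
unique for $t>0$ (see \cite{y2,lm}). Solving it cell by cell, one finds
that it is smooth in $(u,v)$, up to the null boundaries, between the
discontinuity lines of the profiles. We label the points of the
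{\em focusing surface} $t=0$ by $\xi=\eta=k\in(0,1)$. The corner $k=0$
lies on the focal plane of the first wave and on the front of the
second. We fix $k_1>0$ so small that the solution is smooth in $(u,v)$
for $0\le\eta<\xi\le k_1$. Constant unimodular changes of the Killing
coordinates $(x,y)$ will be used freely.

The twist potential $Y$, the Ernst potential $\E$ and its matrix $\phi$
are given by
\begin{equation}
Y_\xi=\frac{X^2Q_\xi}{t},\quad Y_\eta=-\frac{X^2Q_\eta}{t},\quad
\E=X+iY,\quad
\phi=\frac1X\begin{pmatrix}X^2+Y^2&Y\\Y&1\end{pmatrix}, \label{ernst}
\end{equation}
so that $|d\phi|=|d\E|/X$. The main field equation is
$(t\phi_\xi\phi^{-1})_\eta+(t\phi_\eta\phi^{-1})_\xi=0$. In terms of the
connection $\nabla$ of the hyperbolic plane it is
\begin{equation}
\nabla_\eta(\sqrt t\,\phi_\xi)=-\frac{\phi_\eta}{2\sqrt t},\qquad
\nabla_\xi(\sqrt t\,\phi_\eta)=\frac{\phi_\xi}{2\sqrt t}. \label{wm}
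\end{equation}
With $\xi'=d\xi/du$ and $\eta'=d\eta/dv$, the remaining equations are
\begin{equation}
dF=\frac t2\left(|\phi_\xi|^2d\xi-|\phi_\eta|^2d\eta\right),\qquad
F\equiv\log\frac{\Omega X}{|\xi'|\,\eta'} . \label{F}
\end{equation}

We need one fact about the front of the second wave and one about the
focus of the first. Below, $c$ and $C$ denote positive constants that
may change from line to line. Fix $k_0\in(0,k_1)$. Since $\Omega X$ is
continuous and positive at $(\xi,\eta)=(k_0,0)$, equation (\ref{F})
gives
\begin{equation}
\Phi(\eta)\equiv\int_\eta^{k_0/2}t|\phi_\eta|^2\Big|_{\xi=k_0}d\eta
=-2\log\eta'+O(1)\qquad(\eta\to0). \label{flux}
\end{equation}
For the second wave $\eta=1-r^2$, and concavity gives $-r'\ge(1-r)/v$.
Thus $\eta'\ge c\eta$ near the front, and
\begin{equation}
\Phi(\eta)\le2\log(1/\eta)+C. \label{apriori}
\end{equation}

Next, put $p=0$ if the first wave is astigmatic and $p=1$ if it is
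anastigmatic. Let $j$ be the column of $J_1$ that corresponds to
$\partial_x$. On $\eta=0$, the symmetry of $J_1^TJ_1'$ and (\ref{ernst})
give
$$
X=|j|^2,\qquad dY/du=2\det(j,j'),
$$
and we normalize $Y(u_*)=0$. Derivatives at $u_*$ are taken from the
left.

If $p=0$, let $b$ span the kernel of $J_1(u_*)$. The vector $J_1'(u_*)b$
is not zero, because $J_1b$ is a non-trivial solution of a linear
equation. By the symmetry of $J_1^TJ_1'$ it is orthogonal to the range
of $J_1(u_*)$. Hence $\xi'(u_*)\ne0$, and $\E$ is smooth in $\xi$ up to
$\xi=0$. It is positive there provided that $\partial_x$ is not
parallel to $b$.

If $p=1$, then $J_1=\tau B(\tau)$, where $\tau=u_*-u$ and $B$ is smooth
and invertible. Hence $\sqrt\xi=\tau\sqrt{\det B}$ is a smooth
coordinate, $X/\tau^2$ is smooth and positive, and $Y/\tau^3$ is smooth.

In both cases, with the above proviso,
\begin{equation}
\E(\xi,0)=\xi^p\,e(\sqrt\xi),\qquad e\in C^\infty[0,\sqrt{k_0}],\qquad
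\re e>0,\qquad \im e(0)=0. \label{focus}
\end{equation}

\section{Asymptotic behaviour at the focusing surface}

Consider a point $k$ of the focusing surface near which the solution is
smooth for $t>0$. The spacetime is locally a $T^3$ Gowdy spacetime
there, since the Cauchy data on a short segment $t=t_0$ can be extended
to a circle so as to satisfy the integral constraint. We may therefore
use the following results of Ringstr\"om \cite{r1}, which hold for all
smooth solutions. We write $P=\log(X/t)$.

\begin{itemize}
\item[(R1)] There is a number $\nu(k)\ge0$, the asymptotic velocity,
such that as $t\to0$, uniformly in the cone $\eta\le k\le\xi$, the
function $tP_t$ tends to $\nu(k)$ or to $-\nu(k)$, while $tP_z$, $XQ_t$
and $XQ_z$ tend to zero. The number $\nu(k)$ does not depend on the
Killing coordinates, and the limit is $-\nu(k)$ after replacing $(x,y)$
by $(y,-x)$ if necessary.
\item[(R2)] If $\nu(k)\ne1$, the Kretschmann scalar is unbounded along
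every causal curve that ends at $k$.
\end{itemize}

We call $k$ {\em singular} if $\nu(k)\ne1$. By (R1) and (\ref{ernst}),
uniformly in the cone,
\begin{equation}
t|\phi_t|,\quad t|\phi_\xi|,\quad t|\phi_\eta|\ \longrightarrow\
|1+\lim tP_t|=|1\pm\nu(k)|. \label{vel}
\end{equation}
We say that an open interval of the focusing surface is of {\em horizon
type} if, for some Killing coordinates, $\E$ has a $C^1$ extension to it
with $X>0$ and $\E_t=0$ at $t=0$. Clearly $\nu=1$ on such an interval.
In this Section we prove that {\em if the singular points have no
interior in $(0,k_1)$, then all of $(0,k_1)$ is of horizon type}.

We first examine the dependence on the Killing coordinates. On an
interval of horizon type, the relations $Q_t=tY_z/X^2$ and
$Q_z=tY_t/X^2$ show that $Q$ tends to a constant. We remove this
constant by adding a multiple of $y$ to $x$, which does not change
$\E$. Then $Q=O(t^2)$, and $\partial_y$ is the only Killing direction
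whose norm tends to zero. If we replace $\partial_x$ by
$\partial_x+a\partial_y$, the new metric functions are
$$
X_a=X(1+aQ)^2+\frac{a^2t^2}{X},\qquad
Q_a=\frac{XQ(1+aQ)+at^2/X}{X_a}.
$$
We have $(Q_a-Q)_t/t\to2a/X^2$ and $(Q_a)_z/t\to0$. So the new Ernst
potential has the same regularity, and
\begin{equation}
\E_a(k,k)=\E(k,k)+4iak+i\,\mbox{const}. \label{shift}
\end{equation}
Thus every Killing direction other than the degenerate one is
admissible. The degenerate direction is locally constant, so being of
horizon type is a local property.

Assume now that $U=\{k\in(0,k_1):\nu(k)=1\}$ is dense, and let $k\in U$.
We show that a neighbourhood of $k$ is of horizon type. Statements of
this kind are found in \cite{r1}; we include a proof for completeness.
Choose the Killing coordinates so that the limit (\ref{vel}) is zero.
Given $\epsilon\in(0,1)$, there are $t_0,d>0$ such that
$t|\phi_t\pm\phi_z|\le\epsilon$ for $t=t_0$ and $|z-2k|\le t_0+d$. We
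work in the region $0<t\le t_0$, $|z-2k|\le t+d$, and suprema are taken
over its sections of constant $t$.

Let $\mathcal R$ be the curvature tensor of the hyperbolic plane, and
$\Box=\nabla_t^2+t^{-1}\nabla_t-\nabla_z^2$. For a vector field $Z$
along $\phi$ put $Z_\pm=t(\nabla_t\pm\nabla_z)Z$. Then
$$
(\nabla_t\mp\nabla_z)\frac{Z_\pm}{\sqrt t}
=-\frac{Z_\mp}{2t^{3/2}}
+\sqrt t\,\big(\Box Z\pm\mathcal R(\phi_t,\phi_z)Z\big).
$$
Let $n(t)=\max_\pm\sup|Z_\pm|$ and
$S(t)=t^2\sup\big(|\Box Z|+|\mathcal R(\phi_t,\phi_z)Z|\big)$.
Integration along the characteristics gives
$$
\frac{n(t)}{\sqrt t}\le K(t)\equiv\frac{n(t_0)}{\sqrt{t_0}}
+\int_t^{t_0}\Big(\frac n2+S\Big)\frac{ds}{s^{3/2}} .
$$
Therefore $-(\sqrt t\,K)'\le S/t$, and
\begin{equation}
n(t)\le n(t_0)+\int_t^{t_0}S\,\frac{ds}s,\qquad
\sup|Z|(t)\le\sup|Z|(t_0)+\int_t^{t_0}n\,\frac{ds}s , \label{cone}
\end{equation}
where the second inequality follows from $t|\nabla_tZ|\le n$.

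The field equation is $\nabla_t(t\phi_t)=t\nabla_z\phi_z$. By it, the
fields $t(\phi_t\pm\phi_z)$ obey the same system as $Z_\pm$ with no
source, so they remain bounded by $\epsilon$. Differentiating the field
equation and using $\nabla\mathcal R=0$, we find
$\Box\phi_z=\mathcal R(\phi_t,\phi_z)\phi_t$ and
$$
|\Box\nabla_z\phi_z|\le
C\big(|\phi_t|^2+|\phi_z|^2\big)|\nabla_z\phi_z|
+C|\phi_t||\phi_z||\nabla_t\phi_z| ,
$$
with $C$ an absolute constant. For $Z=\phi_z$ we have
$S\le c_0\epsilon^2\sup|Z|$, with $c_0\ge1$ absolute. Then (\ref{cone})
and Gronwall's inequality give $n+\epsilon\sup|Z|=O(t^{-c_0\epsilon})$.
For $Z=\nabla_z\phi_z$ we then have
$S\le c_0\epsilon^2\sup|Z|+O(t^{-2c_0\epsilon})$, if $c_0$ was taken
large enough, and hence $n+\epsilon\sup|Z|=O(t^{-2c_0\epsilon})$.
Choosing $\epsilon=1/(8c_0)$ we obtain
\begin{equation}
|\phi_z|+|\nabla_z\phi_z|+t|\nabla_t\phi_z|
+t|\nabla_t\nabla_z\phi_z|=O(t^{-1/4}). \label{quarter}
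\end{equation}

It follows that $\nabla_t(t\phi_t)=O(t^{3/4})$, so $t|\phi_t|$ converges
uniformly to a continuous function bounded by $\epsilon$. On the dense
set $U$ this function equals $0$ or $2$, by (\ref{vel}). It therefore
vanishes identically, and $|\phi_t|=O(t^{3/4})$. In particular $\phi$
stays in a compact set, and (\ref{quarter}) gives
$\E_{tzz}=O(t^{-3/2})$. Interpolating in $z$ with $\E_t=O(t^{3/4})$, we
get $\E_{tz}=O(t^{-3/8})$, which is integrable. Thus $\E$ and $\E_z$
converge uniformly and $\E_t\to0$, as required.

Consequently $U$ is open, and each of its components is of horizon
type. Suppose that a component has a right end point $k_*<k_1$, and let
$k'$ be a point of the component. By (\ref{F}), $F$ has a constant limit
$F_0$ on the component, it increases with $\xi$, and it decreases with
$\eta$. Hence
$$
F_0\le F(\xi,\eta)\le F(k_*,k')\qquad\mbox{for }k'\le\eta<\xi<k_* .
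$$
Letting $\xi\to k_*$, we see that $\int_{k'}^{k_*}t|\phi_\eta|^2d\eta$ is
finite on $\xi=k_*$. But $k_*\notin U$, so the limit (\ref{vel}) at
$k_*$ is not zero and this integral diverges. A left end point greater
than $0$ is excluded in the same way. We conclude that $U=(0,k_1)$.

\section{Horizons that reach a focal plane}

We now assume that $(0,k_1)$ is of horizon type, and we shall find that
the first wave must be anastigmatic and the second must have an
impulsive front. The plan is to compute $\E$ on the horizon from the
first wave, and then to bound the flux (\ref{flux}) by the values on the
horizon. We fix $k_0\in(0,k_1)$. We choose $\partial_x$ different from
the degenerate direction of the horizon and, if $p=0$, from the kernel
of $J_1(u_*)$. Then $\phi$ is $C^1$ up to the horizon and (\ref{focus})
holds.

Let $k$ now be a complex parameter, and consider the linear system
\begin{equation}
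\Psi_\xi=\frac{1-\lambda}2\,\phi_\xi\phi^{-1}\Psi,\qquad
\Psi_\eta=\frac{1-\lambda^{-1}}2\,\phi_\eta\phi^{-1}\Psi,\qquad
\lambda=\sqrt{\frac{k-\eta}{k-\xi}}, \label{lax}
\end{equation}
where $k\notin[0,\xi]$ and $\re\lambda>0$. Its integrability condition
is the field equation. Its coefficients are continuous up to the
horizon and vanish there, since $\lambda=1$ at $t=0$. Hence there is a
unique solution $\Psi(k;\xi,\eta)$ with $\Psi=I$ on the horizon. It
extends to $\eta=0$, $\xi>0$, as is seen by using $v$ as a coordinate.
It is unimodular, holomorphic in $k$, real for real $k$, and equal to
$I$ at $k=\infty$.

From (\ref{lax}) we obtain
$$
(\Psi^\dagger\phi^{-1}\Psi)_\xi
=-(\re\lambda)\,\Psi^\dagger\phi^{-1}\phi_\xi\phi^{-1}\Psi ,
$$
and the same equation with $\eta$ and $\lambda^{-1}$ in place of $\xi$
and $\lambda$. The eigenvalues of $\phi^{-1/2}\phi_\xi\phi^{-1/2}$ are
$\pm|\phi_\xi|$. So, for any constant unit vector $b\in\mathbb C^2$, the
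function $H=(\Psi b)^\dagger\phi^{-1}\Psi b$ satisfies
\begin{equation}
|(\log H)_\xi|\le|\lambda|\,|\phi_\xi|,\qquad
|(\log H)_\eta|\le|\lambda|^{-1}|\phi_\eta| . \label{H}
\end{equation}
For real $k\in(0,k_0]$, integrate the second inequality over
$0\le\eta\le\xi$ and let $\xi\uparrow k$. The integral tends to zero by
dominated convergence. This gives the values on the horizon:
\begin{equation}
\phi(k,k)=\lim_{\xi\uparrow k}
\big(\Psi^{-1}\phi\,\Psi^{-T}\big)(k;\xi,0). \label{axis}
\end{equation}

\medskip
{\em The solution defined by the first wave.} Put
$D(\xi)=\diag(\xi^{p/2},\xi^{-p/2})$. By (\ref{focus}),
$\phi(\xi,0)=D(\xi)\hat\phi(\sqrt\xi)D(\xi)$, where $\hat\phi$ is smooth,
positive and unimodular, and $\hat\phi(0)$ is diagonal. Hence on
$\eta=0$
$$
\phi_\xi\phi^{-1}=\xi^{-1}D(\xi)A(\sqrt\xi)D(\xi)^{-1},\qquad
|\phi_\xi|\le C/\xi ,
$$
where $A$ is smooth and $A(0)=\diag(p,-p)$. Let $\Psi_0(k;\xi)$ solve
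the first equation of (\ref{lax}) on $\eta=0$, with $\Psi_0(k;0)=I$. For
$0<\rho\le k_0$, the matrix
$\Xi(s)=D(\rho)^{-1}\Psi_0(k;\rho s^2)D(\rho)$ obeys
\begin{equation}
\frac{d\Xi}{ds}=\frac{1-(1-\rho s^2/k)^{-1/2}}{s^2}\;
\Gamma(\sqrt\rho,s)\,\Xi,\qquad\Xi(0)=I, \label{scaled}
\end{equation}
where $\Gamma(q,s)=sD(s^2)A(qs)D(s^2)^{-1}$. Because $A(0)$ is diagonal,
$\Gamma$ is smooth on $[0,\sqrt{k_0}]\times[0,1]$. The scalar factor in
(\ref{scaled}) is bounded near $s=0$, so $\Psi_0$ is well defined. Two
further facts follow.
\begin{itemize}
\item[(a)] If $|k|=2\rho$, the scalar factor is uniformly bounded on
$[0,1]$. Hence $\Xi(1)$ and its inverse are uniformly bounded.
\item[(b)] If $k=\rho$, the scalar factor is integrable on $[0,1]$ and
independent of $k$. Hence $\Xi(1)$ is a real unimodular matrix that
depends smoothly on $\sqrt k\in[0,\sqrt{k_0}]$.
\end{itemize}
The matrix
$$
N(k)=\Psi_0(k;\xi)^{-1}\Psi(k;\xi,0)
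$$
does not depend on $\xi$, as long as $k\notin[0,\xi]$. Since $\xi$ can be
arbitrarily small, $N$ is holomorphic for all $k\neq0$. Also
$N(\infty)=I$ and $\det N=1$.

\medskip
{\em The growth of $N$.} Let $|k|=2\rho$ be small and $\im k\ne0$. Put
$\ell=\log(1/\rho)$ and $\Lambda=\log(2/|\im k|)$, so that
$\Lambda\ge\ell\geq1$. We integrate (\ref{H}) from $(k_0,k_0)$ to
$(k_0,0)$, and from there to $(\rho,0)$.

On the second segment $|k-\xi|\ge|2\rho-\xi|$, so its contribution is at
most
$$
C\int_\rho^{k_0}\sqrt{\frac{2\rho}{|2\rho-\xi|}}\;\frac{d\xi}\xi\le C .
$$
We divide the first segment into three parts. The part $\eta\ge k_0/2$
contributes a bounded amount. On $0\le\eta\le\rho$ we have
$|\lambda|^{-1}\le C\rho^{-1/2}$. Applying the Schwarz inequality and
(\ref{apriori}) on each interval $[2^{-m-1}\rho,2^{-m}\rho]$, we bound
this part by
$$
C\rho^{-1/2}\sum_{m\ge0}(2^{-m}\rho)^{1/2}(\ell+m)^{1/2}\le C\sqrt\ell .
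$$
On $\rho\le\eta\le k_0/2$ we use
$$
\frac1{t|\lambda|^2}=\frac{|k-k_0|}{(k_0-\eta)|k-\eta|}
\le\frac2{k_0}+\frac1{|k-\eta|}
$$
and
$$
\int_0^{k_0}\frac{d\eta}{|k-\eta|}
=\sinh^{-1}\frac{k_0-\re k}{|\im k|}+\sinh^{-1}\frac{\re k}{|\im k|}
\le2\Lambda-\ell+C .
$$
By the Schwarz inequality and (\ref{apriori}), this part is at most
$$
\sqrt{2(\ell+C)(2\Lambda-\ell+C)}\le\sqrt2\,(\Lambda+C).
$$

Since $\sqrt2<3/2$, the sum of all the contributions is at most
$\frac32\Lambda+C$. Thus $H\le C|\im k|^{-3/2}$ at $(\rho,0)$, which
means that $\|D(\rho)^{-1}\Psi(k;\rho,0)\|\le C|\im k|^{-3/4}$. But
$D(\rho)^{-1}\Psi(k;\rho,0)=\Xi(1)D(\rho)^{-1}N(k)$, so (a) gives
\begin{equation}
\|D(\rho)^{-1}N(k)\|\le C\,|\im k|^{-3/4},\qquad|k|=2\rho .
\label{growth}
\end{equation}
The right-hand side is integrable over the circle. Write
$N=I+\sum_{m\ge1}N_mk^{-m}$. By Cauchy's formula, the first row of $N_m$
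is $O(\rho^{m+p/2-3/4})$ and the second row is $O(\rho^{m-p/2-3/4})$.
Letting $\rho\to0$, all these rows vanish, except possibly the second
row of $N_1$ when $p=1$. Using $\det N=1$ we arrive at
\begin{equation}
N(k)=\begin{pmatrix}1&0\\ p\kappa/k&1\end{pmatrix},\qquad
\kappa\in\mathbb R . \label{N}
\end{equation}

In particular $\hat N=D(k)^{-1}N(k)D(k)$ is a constant matrix for
$k>0$. Substituting $\Psi=\Psi_0N$ in (\ref{axis}), with $\Xi=\Xi(1)$ as
in (b), we find
$$
\phi(k,k)=D(k)\Big[\hat N^{-1}\Xi^{-1}\hat\phi(\sqrt k)\,
\Xi^{-T}\hat N^{-T}\Big]D(k).
$$
The bracket is positive, unimodular and smooth in $\sqrt k$ up to
$k=0$. Therefore $\E(k,k)=k^pe_H(\sqrt k)$, with $e_H$ smooth and
$\re e_H>0$ on $[0,\sqrt{k_0}]$. If $p=1$, we use (\ref{shift}) to change
the Killing coordinates once more, so that $e_H(0)$ is real. In both
cases we then have
\begin{equation}
\Big|\frac d{dk}\phi(k,k)\Big|\le h'(k),\qquad
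h(k)\equiv p\log k+C\sqrt k,\qquad 0<k\le k_0 . \label{speed}
\end{equation}

\medskip
{\em From the horizon back to the front.} For a smooth function $h$,
the mean
\begin{equation}
\bar h(\xi,\eta)=\frac2\pi\int_0^{\pi/2}
h(\xi\sin^2\theta+\eta\cos^2\theta)\,d\theta \label{mean}
\end{equation}
solves $2t\bar h_{\xi\eta}=\bar h_\xi-\bar h_\eta$, which is the scalar
version of (\ref{wm}). Integrating (\ref{wm}) from the horizon gives
$$
|\phi_\xi|(\xi,\eta)\le\int_\eta^\xi
\frac{|\phi_\eta|(\xi,s)\,ds}{2\sqrt{t(\xi-s)}},\qquad
|\phi_\eta|(\xi,\eta)\le\int_\eta^\xi
\frac{|\phi_\xi|(s,\eta)\,ds}{2\sqrt{t(s-\eta)}} .
$$
Both kernels have total mass one, and $\bar h_\xi$, $\bar h_\eta$
satisfy the corresponding equalities.

Take $h$ as in (\ref{speed}), and consider the larger of
$|\phi_\xi|-\bar h_\xi$ and $|\phi_\eta|-\bar h_\eta$ on a triangle
$0<\eta_0\le\eta\le\xi\le k_0$. It is not positive at $t=0$, where
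$\phi_\xi=\phi_\eta=\frac12\,d\phi(k,k)/dk$ and
$\bar h_\xi=\bar h_\eta=\frac12h'$. Suppose that its maximum is
positive, and choose a point with the least $t$ at which it is
attained. At that point it is bounded by an average of strictly smaller
values, which is impossible. Hence $|\phi_\eta|\le\bar h_\eta$.

The mean (\ref{mean}) of $1/k$ is $(\xi\eta)^{-1/2}$, so that of
$k^{-1/2}$ is at most $(\xi\eta)^{-1/4}$. It follows that
$$
|\phi_\eta|\le p\,(\xi\eta)^{-1/2}+C(\xi\eta)^{-1/4}.
$$
On $\xi=k_0$ this gives $t|\phi_\eta|^2\le p/\eta+C\eta^{-3/4}$, so that
$\Phi(\eta)\le p\log(1/\eta)+C$. Equation (\ref{flux}) holds for any
Killing coordinates, and it yields
\begin{equation}
\eta'\ge c\,\eta^{p/2} \label{front}
\end{equation}
near the front of the second wave.

Since $\eta'\to0$ at the front, $p=0$ is impossible. So the first wave
is anastigmatic, and (\ref{front}) gives $\eta\ge cv^2$. If the front of
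the second wave were not impulsive, we would have $G'(0^+)=0$ in
(\ref{ray}), and hence $\eta=o(v^2)$. The front is therefore impulsive.

The number $k_1$ can be taken arbitrarily small. Combining this result
with Section 3 and (R2), we have proved the following.

\medskip\noindent
{\bf Theorem.} {\em Let two regular vacuum plane waves, with arbitrary
polarizations, collide. Unless the first wave is anastigmatic and the
second has an impulsive front, every interval $(0,\epsilon)$ of the
focusing surface contains a non-empty open interval of singular points.
The Kretschmann scalar is unbounded along every causal curve that ends
at one of these points. The same holds for $(1-\epsilon,1)$ with the
roles of the waves exchanged.

In particular, a collision without a curvature singularity requires
that both waves be anastigmatic and that both have impulsive fronts.}

\section{Solutions with horizons}

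We first show that the exceptional case of the theorem occurs, and
locate the solitonic horizons with respect to it. We then show that for
smooth waves no singularity can be guaranteed away from the two focal
planes. Finally we turn to stability.

For diagonal metrics, $\psi=\log X$ obeys
$2t\psi_{\xi\eta}=\psi_\xi-\psi_\eta$. Consider the solutions, of the
type found in \cite{fe},
\begin{equation}
X=\big(\sqrt\xi+\sqrt\eta\big)^{2\gamma_1}
\big(\sqrt{1-\xi}+\sqrt{1-\eta}\big)^{2\gamma_2}\,e^{\bar h},\qquad Q=0,
\label{family}
\end{equation}
where now $h\in C^\infty[0,1]$ and $\bar h(1,0)=0$. They have a horizon
over all of $(0,1)$.

The metrics of \cite{ngd} have $X=|t|^{2\delta}|\prod\mu_i|^\gamma$ with
$0<\gamma^2<2$. They form a horizon when $\delta+m\gamma$ is $0$ or $1$,
where $m$ is the number of pole trajectories $\mu_i$ that vanish at
$t=0$. The two branches of each $\mu_i$ have product $t^2$. Using this,
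and rescaling and exchanging coordinates if necessary, these metrics
take the form (\ref{family}) with $|\gamma_1|=|\gamma_2|=|\gamma|$. The
complex poles contribute only to $h$.

On $\eta=0$ the two diagonal metric coefficients behave as
$\xi^{\gamma_1}$ and $\xi^{2-\gamma_1}$. If the profile is bounded near
the focal plane, then $J_1$ is $C^1$ up to it, and the argument leading
to (\ref{focus}) allows only $\gamma_1=0,1,2$. The same applies to
$\gamma_2$. Thus, unless $\gamma_1=\gamma_2=1$, a solitonic horizon is
produced by an incoming wave whose own curvature is unbounded. For
$h=0$ this is the observation of \cite{gr}.

Conversely, let $\gamma_1=\gamma_2=1$, with $h$ arbitrary. On $\eta=0$
put $\xi=\cos^2\theta$. Then
$$
J_1=\cos\theta\,\diag(\beta,\beta^{-1}),\qquad
\beta=(1+\sin\theta)\,e^{\bar h/2},
$$
and (\ref{ray}) becomes
$$
\frac{u_{\theta\theta}}{u_\theta}
=\Big(1-\frac{\beta_\theta^2}{\beta^2}\Big)\cot\theta .
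$$
At $\theta=0$ we have $\beta_\theta/\beta=1$, so the right-hand side is
smooth on $[0,\pi/2]$, and $u$ is a smooth coordinate there. At
$\theta=\pi/2$ both $\beta_\theta$ and $u_{\theta\theta}$ vanish, and
hence so does $J_1''$. Therefore $R=J_1''J_1^{-1}$ is smooth up to the
focal plane, and it can be continued smoothly beyond it. The second
wave is treated in the same way. Both waves are regular and
anastigmatic, with impulsive fronts. We conclude that {\em a horizon of
the solitonic family arises from regular waves if and only if
$\gamma_1=\gamma_2=1$, whatever the number and position of the complex
poles}.

\medskip
Next, take two smooth waves with constant parallel polarizations, and
let $w(k)=\lim t\psi_t$, so that $\nu=|w-1|$. The one-form
$$
\sqrt{\frac{k-\eta}{\xi-k}}\;\psi_\xi\,d\xi
-\sqrt{\frac{\xi-k}{k-\eta}}\;\psi_\eta\,d\eta
$$
is closed for $\eta<k<\xi$, and it vanishes along the sides $\xi=k$ and
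$\eta=k$. Shrinking the path $(k,0)\to(1,0)\to(1,k)$ to the point
$(k,k)$ and using (R1), we recover the known formula \cite{y1}
\begin{equation}
\pi w(k)=\int_k^1\sqrt{\frac k{\xi-k}}\;\psi_\xi(\xi,0)\,d\xi
-\int_0^k\sqrt{\frac{1-k}{k-\eta}}\;\psi_\eta(1,\eta)\,d\eta .
\label{abel}
\end{equation}
It shows that $w$ is smooth on $(0,1)$. Given a compact interval
$I_0\subset(0,1)$, choose $\chi\in C_c^\infty(0,1)$ equal to one near
$I_0$, and add to $\psi_\eta(1,\eta)$ the smooth function
$$
\int_0^\eta\frac d{dk}\left(\frac{\chi(k)w(k)}{\sqrt{1-k}}\right)
\frac{dk}{\sqrt{\eta-k}} .
$$
By Abel's inversion formula this replaces $w$ by $(1-\chi)w$. The data
are unchanged near the front. Equation (\ref{F}), with $\Omega=1$ on
$\xi=1$, then determines the new affine parameter, and we obtain a
smooth profile for $\eta<1$. We cut this profile off smoothly at values
of $\eta$ beyond $I_0$, which does not affect $w$ near $I_0$.

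For a diagonal metric, an interval with $w=0$ is a Killing Cauchy
horizon \cite{y1,gr}. Hence {\em for every smooth wave of constant
linear polarization and every compact $I_0\subset(0,1)$, there is a
smooth sandwich wave whose collision with it has a horizon over $I_0$}.

\medskip
Finally, consider any collision of regular waves without a curvature
singularity, with arbitrary polarizations. By the theorem the first
wave is anastigmatic; we write $J=J_1$. Let $\sigma=\diag(1,-1)$, and let
$f\ge0$ be a non-zero smooth function with compact support in a short
interval $(u_*-d,u_*)$. Since $J=(u-u_*)\big(J'(u_*)+o(1)\big)$ with
$\det J'(u_*)>0$, the matrix $\int fJ^T\sigma J\,du$ has negative
determinant if $d$ is small.

Replace $R$ by $R+\epsilon f\sigma$, and call the new solution
$J_\epsilon$. Its focal plane $u_\epsilon$ tends to $u_*$ as
$\epsilon\to0$, by continuous dependence and the concavity in
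(\ref{ray}). Beyond the support of $f$ we have
$$
J^TJ_\epsilon'-J'^TJ_\epsilon=\epsilon\int fJ^T\sigma J_\epsilon\,du .
$$
For small $\epsilon\ne0$ the right-hand side has negative determinant.
If $J_\epsilon(u_\epsilon)$ were zero, the left-hand side at
$u_\epsilon$ would have determinant
$\det J(u_\epsilon)\det J_\epsilon'(u_\epsilon)\ge0$. The perturbed wave
is therefore astigmatic. By the theorem, {\em the perturbed collision
has a curvature singularity for every sufficiently small
$\epsilon\ne0$}. This settles, for vacuum collisions whose whole
focusing surface is a horizon, the case of variable or non-aligned
polarizations left open in \cite{gr}.

\section{Conclusions}

We have shown that the collision of two regular gravitational plane
waves produces a scalar curvature singularity whenever one of them is
astigmatic or has a non-impulsive front. This includes all smooth
waves, with any polarization, so that for them the formation of a
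curvature singularity is not merely generic. The obstruction to a
complete horizon is local. It lies at the corner where the front of one
wave crosses the focal plane of the other, and where a horizon forces
the inequality (\ref{front}).

The examples show the limits of this statement. There is an
infinite-dimensional family of anastigmatic waves with impulsive fronts
that produce complete horizons, and it contains exactly those solitonic
horizons of \cite{ngd} whose incoming waves are regular. Smooth waves
can produce a horizon over any compact part of the focusing surface,
though never over all of it. We have not classified the pairs of
anastigmatic waves with impulsive fronts that avoid a singularity, but
we have proved that each of them becomes singular after an arbitrarily
small smooth change of one profile.

\end{document}
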